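\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dwp}{d_{\mathrm{WP}}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Completing the earthquake metric]{A short proof of the completion theorem for the earthquake metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Ohshika, Pan and Papadopoulos proved that the FD-completions of Thurston's earthquake metric, and the completions of its symmetrisations, agree with the Weil--Petersson completion of Teichm\"uller space. We give a short proof by showing more: the earthquake and Weil--Petersson metrics are uniformly equivalent. One direction follows from Riera's formula and the Cauchy--Schwarz inequality, the other from the collar lemma and compactness. It also follows that the earthquake metric is convergence-symmetric, which answers a recent question. Finally, we give a short proof of the magnitude minimisation theorem which uses only twists about simple closed curves.

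\noindent\emph{Keywords.---} Teichm\"uller space, earthquake metric, Weil--Petersson metric, metric completion, Fenchel--Nielsen twist.

\noindent\emph{AMS classification.---} 30F60, 32G15.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An earthquake shears a hyperbolic surface along a measured geodesic lamination. When the lamination is a closed geodesic, it is a Fenchel--Nielsen twist. Every tangent vector to Teichm\"uller space is the velocity of exactly one left earthquake \cite{Ke85}, and Thurston \cite{Th} proposed to measure the vector by the length of the corresponding lamination. The resulting asymmetric metric was first studied in depth by Huang, Ohshika, Pan and Papadopoulos \cite{HOPP}. They identified its completion, and they interpreted its distances as the least cost of a sequence of earthquakes. We reprove these two theorems, the first being our main concern.

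Throughout, $S$ is a connected oriented surface of finite type with $\chi(S)<0$, other than the thrice-punctured sphere. Punctures are allowed, and $\T(S)$ is the Teichm\"uller space of complete finite-area hyperbolic metrics on $S$.

\subsection{Earthquake metric}

For $\lambda\in\ml(S)$, let $t\mapsto E_{t\lambda}$ be the left earthquake flow, $\ev_\lambda$ its vector field, and $\ell_\lambda$ the length function.

\begin{definition}[earthquake metric]
The \emph{earthquake norm} is given by $\|\ev_\lambda(x)\|_e:=\ell_\lambda(x)$. The \emph{earthquake distance} $d_e(x,y)$ is the infimum of the $\|\cdot\|_e$-lengths of piecewise $C^1$ paths from $x$ to $y$. Right earthquakes give the reverse metric $d_e^\#(x,y)=d_e(y,x)$.
\end{definition}

\begin{definition}[symmetrisations]
For $p\in[1,\infty)$ put $M_p(s,t)=(\frac12(s^p+t^p))^{1/p}$, and put $M_\infty=\max$. We write $d_e^{(p)}$ for $M_p(d_e,d_e^\#)$, and $D_e^{(p)}$ for the path metric of the norm $M_p(\|v\|_e,\|-v\|_e)$.
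\end{definition}

\subsection{Completion}

The FD-completion is a notion of completion for asymmetric metrics introduced in \cite{HOPP}. We recall it in \S\ref{ss:FD}. Let $\overline{\T(S)}$ denote the completion of the Weil--Petersson metric $\dwp$, which is the augmented Teichm\"uller space.

\begin{theorem}[completion, {\cite[Theorems 1.21, 1.25, 10.27 and Corollary 1.22]{HOPP}}]\label{thm:completion}
The identity of $\T(S)$ extends uniquely to a homeomorphism onto $\overline{\T(S)}$ from each of the following spaces:
\begin{itemize}
\item the forward and backward FD-completions of $d_e$ and of $d_e^\#$;
\item the Cauchy completions of $d_e^{(p)}$ and of $D_e^{(p)}$, for $p\in[1,\infty]$.
\end{itemize}
The metrics $d_e$ and $d_e^\#$ have unique continuous extensions to their forward FD-completions, and these extensions are Busemannian. The forward FD-completion of moduli space is the Deligne--Mumford compactification.
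\end{theorem}

\subsection{Uniform equivalence}

We deduce Theorem \ref{thm:completion} from a statement about pairs of points of $\T(S)$.

\begin{theorem}[uniform equivalence]\label{thm:uniform}
For all $x,y\in\T(S)$:
\begin{enumerate}
\item $d_e(x,y)\le K\sqrt{|\chi(S)|}\;\dwp(x,y)$, where $K$ is a universal constant;
\item for every $\epsilon>0$ there is $\delta=\delta(\epsilon,S)>0$ such that $d_e(x,y)<\delta$ implies $\dwp(x,y)<\epsilon$.
\end{enumerate}
\end{theorem}

Two further consequences are immediate.

\begin{corollary}\label{cor:more}
\leavevmode
\begin{enumerate}
\item The identity map is a quasi-isometry between $d_e$ and $\dwp$.
\item The earthquake metric is convergence-symmetric: for any two sequences, $d_e(x_n,y_n)\to0$ if and only if $d_e(y_n,x_n)\to0$.
\end{enumerate}
\end{corollary}

The first is \cite[Theorem 1.31]{HOPP}, proved there by way of Brock's theorem on the pants graph. The second answers a question of Sa\u{g}lam, Ohshika, Papadopoulos and Eyido\u{g}an \cite[Question 8.15]{SOPE}.

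The two norms are not bi-Lipschitz equivalent \cite[Proposition 7.7]{HOPP}, so $\delta$ cannot be linear in $\epsilon$. Our proof gives no value for it.

\begin{question}
Is $\dwp(x,y)^2$ bounded by a constant times $d_e(x,y)$ whenever $d_e(x,y)\le1$?
\end{question}

\subsection{Magnitude}

The \emph{magnitude} of a finite chain of left earthquakes $x_{i+1}=E_{\lambda_i}(x_i)$ is $\sum_i\ell_{\lambda_i}(x_i)$.

\begin{theorem}[magnitude minimisation]\label{thm:magnitude}
The distance $d_e(x,y)$ is the infimum of the magnitudes of chains of left earthquakes from $x$ to $y$. The infimum does not change if every $\lambda_i$ is required to be a weighted simple closed curve.
\end{theorem}

The first sentence is \cite[Theorem 1.7]{HOPP}.

\subsection{Comparison with earlier proofs}

The only earlier proofs of the completion and magnitude theorems that we know are those of \cite{HOPP}. The proof of the completion theorem given there has three parts.

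The first part is the inequality $d_e\le C\dwp$. It is deduced from the estimate $\|\nabla\ell_\alpha\|_\WP\ge c\,\ell_\alpha/|\chi(S)|$ of Bonsante, Seppi and Tamburelli \cite[Theorem H]{BST}, who prove it for closed surfaces by a thick--thin analysis of Riera's formula. We do not quote this estimate. We also start from Riera's formula, but observe that it bounds the second moment of a counting function whose mean is proportional to $\ell_\alpha$. This takes less than a page, covers cusps, and improves $|\chi(S)|$ to $\sqrt{|\chi(S)|}$.

The second part is a study of the lengths of pants curves and their transversals along FD-sequences \cite[\S10.2]{HOPP}. Li \cite{Li} also uses such lengths to complete a different Finsler metric. We borrow this idea, together with the collar inequality \cite[Lemma 9.4]{HOPP}, which we reprove. The change is that we first move an arbitrary pair of points by a mapping class, and so obtain the uniform statement in Theorem \ref{thm:uniform}(2).

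The third part builds the extended metric and the homeomorphisms by a series of diagonal arguments \cite[\S\S10.3--10.5 and Appendix B]{HOPP}. Uniformity reduces all of this to extension by continuity (Lemma \ref{lem:formal}). A general theory of completion for convergence-symmetric metrics is developed in \cite{SOPE}, but we do not need it.

For the magnitude theorem, \cite{HOPP} uses quakebends, Taylor expansions in trace coordinates and the earthquake theorem. We apply the inverse function theorem to a product of twist flows, a standard device in control theory.

The other results of \cite{HOPP}, such as rigidity and the asymptotic distance to the boundary, are not treated here. No result of that paper is used in our proofs.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section \ref{s:background} states the classical results that we use.
\item Sections \ref{s:upper} and \ref{s:lower} prove the two halves of Theorem \ref{thm:uniform}.
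\item Section \ref{s:completion} deduces Theorem \ref{thm:completion} and Corollary \ref{cor:more}.
\item Section \ref{s:magnitude}, which is independent of Sections \ref{s:upper}--\ref{s:completion}, proves Theorem \ref{thm:magnitude}.
\end{itemize}

\section{Background}\label{s:background}

A \emph{curve} is an essential, non-peripheral simple closed curve, identified with its geodesic representative. The mapping class group acts by isometries of both $d_e$ and $\dwp$.

\subsection{Twists and earthquakes}

By Kerckhoff's work \cite{Ke83,Ke85} (see in particular \cite[Proposition 2.6]{Ke85}), the map $(x,\lambda)\mapsto\ev_\lambda(x)$ is a homeomorphism from $\T(S)\times\ml(S)$ onto the tangent bundle of $\T(S)$. Length is continuous on $\T(S)\times\ml(S)$, so the earthquake norm is continuous. Since weighted curves are dense in $\ml(S)$,
\begin{equation}\label{eq:dense}
\{c\,\ev_\beta(x) : c>0,\ \beta\text{ a curve}\}\ \text{ is dense in }T_x\T(S).
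\end{equation}
For curves $\alpha$ and $\beta$, Wolpert's cosine formula and twist--length duality \cite[Corollary 2.12 and Theorem 2.10]{W82} give, respectively,
\begin{equation}\label{eq:wolpert}
|d\ell_\alpha(\ev_\beta)|\le i(\alpha,\beta),
\qquad
\|\ev_\beta\|_\WP=\tfrac12\|\nabla\ell_\beta\|_\WP .
\end{equation}
The collar lemma \cite[Chapter 4]{Bu} gives
\begin{equation}\label{eq:collar}
\ell_\beta\ge 2\,w(\ell_\alpha)\,i(\alpha,\beta),
\qquad w(t):=\operatorname{arcsinh}\frac1{\sinh(t/2)} .
\end{equation}

\subsection{Riera's formula}

Write $x=\mathbb H^2/\Gamma$. Let $a$ be a lift of a curve $\alpha$, and let $\langle A\rangle\subset\Gamma$ be its stabiliser. The other lifts of $\alpha$ lie at positive distance from $a$, and $\langle A\rangle$ permutes them freely. Let $\mathcal B$ contain one of them from each orbit.

\begin{theorem}[Riera {\cite[Theorem 2]{Ri}}; see also \cite{W08}]
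On any finite-area hyperbolic surface,
\begin{equation}\label{eq:riera}
\frac\pi2\,\|\nabla\ell_\alpha\|_\WP^2=\ell_\alpha+\sum_{b\in\mathcal B}R(\dist(a,b)),
\end{equation}
where $R(t):=\cosh t\,\log\dfrac{\cosh t+1}{\cosh t-1}-2$.
\end{theorem}

Note that $R(t)=\sum_{k\ge1}\frac{2}{2k+1}(\cosh t)^{-2k}$ is positive, and that $R(t)\sim2\log(1/t)$ as $t\to0$.

\subsection{Fenchel--Nielsen coordinates}

A pants decomposition $P$ gives coordinates $(\ell_\alpha,\tau_\alpha)_{\alpha\in P}$, in which a Dehn twist about $\alpha$ shifts $\tau_\alpha$ by $\ell_\alpha$. Each $\alpha\in P$ lies in a one-holed torus or a four-holed sphere of $S\setminus(P\setminus\{\alpha\})$. In this subsurface choose a curve $\beta$ crossing $\alpha$ once or twice, respectively. With a suitable origin for $\tau_\alpha$, the curve $\beta$ and a Dehn twist $\beta'$ of $\beta$ about $\alpha$ satisfy
\begin{equation}\label{eq:dual}
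\cosh\frac{\ell_\beta}2=F+G\cosh(\kappa\tau_\alpha),
\qquad
\cosh\frac{\ell_{\beta'}}2=F+G\cosh(\kappa\tau_\alpha+\kappa\ell_\alpha).
\end{equation}
Here $\kappa=i(\alpha,\beta)/2$, and $F$ and $G$ depend only on the lengths of the curves of $P$. They are continuous, with $G>0$, on the region where $\ell_\alpha>0$ and the other lengths are $\ge0$. See \cite[\S3.3]{Bu}, \cite{Ok} and, for cusps, \cite{TLL}.

\begin{theorem}[Masur \cite{Ma}; see also \cite{W03}]\label{thm:masur}
The Weil--Petersson completion of $\T(S)$ is the augmented Teichm\"uller space, and that of moduli space is the Deligne--Mumford compactification. In particular, suppose that along a sequence in $\T(S)$ each $\ell_\alpha$, $\alpha\in P$, has a finite limit, and that $\tau_\alpha$ has a finite limit whenever $\lim\ell_\alpha>0$. Then the sequence converges in $\overline{\T(S)}$ to the possibly nodal surface with these coordinates.
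\end{theorem}

\subsection{FD-completions}\label{ss:FD}

The following definitions are those of \cite{HOPP}. Let $d$ be an asymmetric metric on a set $X$.
\begin{itemize}
\item A sequence $(x_n)$ is an \emph{FD-sequence} if $\sum_n d(x_n,x_{n+1})<\infty$.
\item Two FD-sequences are \emph{equivalent} if an infinite subsequence of one and an infinite subsequence of the other can be merged, each in its own order, into an FD-sequence.
\item The \emph{forward FD-completion} is the set of equivalence classes, with
\[
\bar d(\xi,\eta):=\inf_{(x_n)\in\xi,\ (y_n)\in\eta}\ \liminf_{n\to\infty}d(x_n,y_n).
\]
It contains $X$ as the classes of constant sequences.
\item The \emph{backward FD-completion} is the forward FD-completion of the reverse metric.
\end{itemize}
A finite asymmetric metric is \emph{Busemannian} if $d(x,y)=0$ only for $x=y$, and $d(x_n,x)\to0$ is equivalent to $d(x,x_n)\to0$. Its forward and backward balls then define the same topology.

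\section{Bounding the earthquake metric from above}\label{s:upper}

In this section we prove Theorem \ref{thm:uniform}(1). For a geodesic $a\subset\mathbb H^2$, let $U(a)$ be its open $1$-neighbourhood. The part of $U(a)$ which projects orthogonally onto a segment of $a$ of length $L$ has area $\sigma L$, where $\sigma:=2\sinh1$.

\begin{lemma}\label{lem:overlap}
There is a universal constant $K_1\ge\sigma$ such that any two geodesics $a,b$ at distance $t>0$ satisfy $\area(U(a)\cap U(b))\le K_1R(t)$.
\end{lemma}

\begin{proof}
If $t\ge2$, the intersection is empty. Let $t<2$, and parametrise $a$ by arclength from the foot of the common perpendicular. Then $\sinh\dist(a(s),b)=\sinh t\,\cosh s$. If a point of $U(a)\cap U(b)$ projects to $a(s)$, then $\dist(a(s),b)<2$, so $e^{|s|}\le2\cosh s<2\sinh2/\sinh t$. Hence
\[
\area(U(a)\cap U(b))\le2\sigma\log\frac{2\sinh2}{\sinh t}.
\]
The ratio of the right-hand side to $R(t)$ is continuous on $(0,2]$ and tends to $\sigma$ as $t\to0$. It is therefore bounded.
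\end{proof}

\begin{proposition}[gradient bound]\label{prop:gradient}
There is a universal constant $K_2$ such that every curve $\alpha$ satisfies $\ell_\alpha\le K_2\sqrt{|\chi(S)|}\,\|\nabla\ell_\alpha\|_\WP$ at every $x\in\T(S)$.
\end{proposition}

\begin{proof}
For $z\in\mathbb H^2$, let $N(z)$ be the number of lifts of $\alpha$ at distance less than $1$ from $z$. This function descends to the surface $x$. It is the sum of the indicator functions of the sets $gU(a)$, for $g\in\Gamma/\langle A\rangle$. Unfolding therefore gives $\int_xNf=\int_{U(a)/\langle A\rangle}f$ for every measurable $f\ge0$ on $x$. Taking $f=1$ and then $f=N$, we get
\[
\int_xN=\sigma\ell_\alpha,
\qquad
\int_xN^2=\sigma\ell_\alpha+\sum_{b\in\mathcal B}\area(U(a)\cap U(b)).
\]
By Lemma \ref{lem:overlap} and \eqref{eq:riera}, the second integral is at most $\frac\pi2K_1\|\nabla\ell_\alpha\|_\WP^2$. Since $x$ has area $2\pi|\chi(S)|$, the Cauchy--Schwarz inequality gives
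\[
(\sigma\ell_\alpha)^2\le2\pi|\chi(S)|\int_xN^2\le\pi^2K_1|\chi(S)|\,\|\nabla\ell_\alpha\|_\WP^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(1)]
Put $K=2K_2$. By Proposition \ref{prop:gradient} and \eqref{eq:wolpert}, the inequality
\begin{equation}\label{eq:norms}
\|v\|_e\le K\sqrt{|\chi(S)|}\,\|v\|_\WP
\end{equation}
holds when $v=\ev_\alpha(x)$ for a curve $\alpha$. By \eqref{eq:dense}, it holds for all $v$. Now integrate along paths.
\end{proof}

\section{Bounding the earthquake metric from below}\label{s:lower}

We now prove Theorem \ref{thm:uniform}(2). As $w$ is positive and $w(t)\sim\log(1/t)$ near $0$, the function $W(t):=2\int_0^tw$ is finite, continuous and strictly increasing on $[0,\infty)$.

\begin{lemma}[cf.\ {\cite[Lemma 9.4]{HOPP}}]\label{lem:lengths}
For every curve $\gamma$, we have $|W(\ell_\gamma(x))-W(\ell_\gamma(y))|\le d_e(x,y)$. Consequently, if $d_e(x_n,y_n)\to0$ and $\ell_\gamma(x_n)$ has a finite limit, then $\ell_\gamma(y_n)$ has the same limit.
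\end{lemma}

\begin{proof}
For every curve $\beta$, \eqref{eq:wolpert} and \eqref{eq:collar} give
\[
|d(W\circ\ell_\gamma)(\ev_\beta)|\le2w(\ell_\gamma)\,i(\gamma,\beta)\le\ell_\beta=\|\ev_\beta\|_e .
\]
Extend this to all tangent vectors by \eqref{eq:dense}, and integrate along paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(2)]
Suppose that $d_e(x_n,y_n)\to0$ while $\dwp(x_n,y_n)\ge\epsilon$. By Bers' theorem \cite[Chapter 5]{Bu}, each $x_n$ has a pants decomposition with lengths at most some $B=B(S)$. There are finitely many pants decompositions up to mapping classes. We may therefore pass to a subsequence and move each pair $(x_n,y_n)$ by a mapping class so that, for one pants decomposition $P$,
\[
0\le\tau_\alpha(x_n)\le\ell_\alpha(x_n)\le B\qquad(\alpha\in P).
\]
Passing to a further subsequence, we assume that all these coordinates converge.

By Lemma \ref{lem:lengths}, each $\ell_\alpha$, $\alpha\in P$, has the same limit along $(y_n)$ as along $(x_n)$. Take $\alpha$ for which this limit is positive. By \eqref{eq:dual}, $\ell_\beta$ and $\ell_{\beta'}$ have finite limits along $(x_n)$. By Lemma \ref{lem:lengths}, they have the same limits along $(y_n)$. Now \eqref{eq:dual} and the addition formula give
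\[
\sinh(\kappa\tau_\alpha)=
\frac{\bigl(\cosh\frac{\ell_{\beta'}}2-F\bigr)-\bigl(\cosh\frac{\ell_\beta}2-F\bigr)\cosh(\kappa\ell_\alpha)}{G\sinh(\kappa\ell_\alpha)},
\]
and the denominator has a positive limit. So $\tau_\alpha$ also has the same limit along both sequences. By Theorem \ref{thm:masur}, $(x_n)$ and $(y_n)$ converge to the same point of $\overline{\T(S)}$. This contradicts $\dwp(x_n,y_n)\ge\epsilon$.
\end{proof}

\section{Earthquake metric completion}\label{s:completion}

What remains involves no hyperbolic geometry.

\begin{lemma}\label{lem:formal}
Let $(X,\rho)$ be a metric space with Cauchy completion $(\widehat X,\rho)$. Let $d$ be an asymmetric metric on $X$ such that
\begin{enumerate}
\item[(a)] $d\le C\rho$ for some constant $C$;
\item[(b)] for every $\epsilon>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $\rho(x,y)<\epsilon$.
\end{enumerate}
Then $d$ has a unique continuous extension $\hat d$ to $\widehat X\times\widehat X$. This extension is a Busemannian metric which induces the topology of $\widehat X$. The identity of $X$ extends to an isometry from the forward FD-completion of $(X,d)$ onto $(\widehat X,\hat d)$. If $d$ is symmetric, then $(\widehat X,\hat d)$ is also its Cauchy completion.
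\end{lemma}

\begin{proof}
By (a) and the triangle inequality,
\[
|d(x,y)-d(x',y')|\le C\rho(x,x')+C\rho(y,y').
\]
So $d$ has a unique continuous extension $\hat d$. The triangle inequality, (a) and (b) pass to $\hat d$ by continuity. By (a) and (b), the conditions $\hat d(\xi_n,\xi)\to0$, $\rho(\xi_n,\xi)\to0$ and $\hat d(\xi,\xi_n)\to0$ are equivalent. Hence $\hat d$ is Busemannian and induces the topology of $\widehat X$. If $d$ is symmetric, then $\hat d$ and $\rho$ also have the same Cauchy sequences, which proves the last assertion.

An FD-sequence satisfies $\sup_{m>n}d(x_n,x_m)\to0$. By (b) it is $\rho$-Cauchy, so it has a limit in $\widehat X$. Equivalent FD-sequences have the same limit, because the merged sequence converges too. Conversely, if two FD-sequences have the same limit $\xi$, choose terms from them alternately, with increasing indices, so that the $k$-th choice is within $\rho$-distance $2^{-k}$ of $\xi$. By (a), the result is an FD-sequence, so the two are equivalent. For the same reason, every $\xi\in\widehat X$ is the limit of an FD-sequence.

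Thus $[x_n]\mapsto\lim x_n$ is a bijection from the forward FD-completion onto $\widehat X$. It is an isometry, since $d(x_n,y_n)\to\hat d(\lim x_n,\lim y_n)$ for every choice of representatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Take $\rho=\dwp$ and $C=K\sqrt{|\chi(S)|}$. Theorem \ref{thm:uniform} says that $d_e$ satisfies (a) and (b). So does $d_e^\#$, because $\dwp$ is symmetric. Since $\frac12s\le M_p(s,t)\le\max\{s,t\}$, Theorem \ref{thm:uniform}(1) and \eqref{eq:norms} give
\[
\tfrac12d_e\le d_e^{(p)}\le C\dwp,
\qquad
\tfrac12d_e\le D_e^{(p)}\le C\dwp .
\]
So the symmetrisations satisfy (a) and (b) as well. Lemma \ref{lem:formal} now gives the homeomorphisms and the extended metrics. They are unique because $\T(S)$ is dense in $\overline{\T(S)}$.

Distances in moduli space are infima over mapping class group orbits, so (a) and (b) hold there too. Lemma \ref{lem:formal} and Theorem \ref{thm:masur} give the final assertion.
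\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
(1) Take $\delta=\delta(1,S)$ from Theorem \ref{thm:uniform}(2). A path of earthquake length $L$ can be cut into at most $L/\delta+1$ arcs of length less than $\delta$. The ends of each arc are at Weil--Petersson distance less than $1$. Hence $\delta\,\dwp-\delta\le d_e\le C\dwp$.

(2) By Theorem \ref{thm:uniform}, both conditions are equivalent to $\dwp(x_n,y_n)\to0$.
\end{proof}

\section{Magnitude minimisation}\label{s:magnitude}

Let $m(x,y)\in[0,\infty]$ be the infimum of the magnitudes of chains from $x$ to $y$ of left twists about weighted curves. Clearly $m$ satisfies the triangle inequality.

The flow $E_{t\lambda}$ preserves $\ell_\lambda$, so the magnitude of any chain of earthquakes is the $\|\cdot\|_e$-length of the path which it traces. The infimum over all chains therefore lies between $d_e$ and $m$. To prove Theorem \ref{thm:magnitude}, it suffices to show that $m\le d_e$.

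\begin{lemma}\label{lem:local}
Let $q$ be a $C^1$ path with $q(0)=x$ and $q'(0)=v\ne0$, and let $\epsilon>0$. For all small $h>0$, both $m(x,q(h))$ and $m(q(-h),x)$ are at most $(\|v\|_e+\epsilon)h$.
\end{lemma}

\begin{proof}
Let $k=\dim\T(S)$. Choose a basis $v_1,\dots,v_k$ of $T_x\T(S)$ with sum $v$, whose members are so close to $v/k$ that $\sum\|v_i\|_e<\|v\|_e+\epsilon$. By \eqref{eq:dense}, we can perturb it to a basis of twist vectors of weighted curves. The coefficients of $v$ in the new basis are close to $1$, and we absorb them into the weights. This gives weighted curves $\lambda_1,\dots,\lambda_k$ such that the $\ev_{\lambda_i}(x)$ form a basis and
\[
v=\sum_i\ev_{\lambda_i}(x),\qquad\sum_i\ell_{\lambda_i}(x)<\|v\|_e+\epsilon .
\]
Twist flows are smooth and defined for all real times. By the inverse function theorem,
\[
\Phi(t_1,\dots,t_k):=E_{t_k\lambda_k}\circ\dots\circ E_{t_1\lambda_1}(x)
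\]
is a diffeomorphism near $0$. Hence $q(h)=\Phi(t_1(h),\dots,t_k(h))$ with $t_i(h)=h+o(h)$.

For small $h>0$ all the $t_i(h)$ are positive, so this is a chain of left twists from $x$ to $q(h)$. All the $t_i(-h)$ are negative, so undoing these twists in reverse order is a chain of left twists from $q(-h)$ to $x$. The points of both chains tend to $x$ as $h\to0$. So both magnitudes are $h\sum_i\ell_{\lambda_i}(x)+o(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:magnitude}]
Since the norm is continuous, $d_e$ can be computed using polygonal paths in a global chart. By the triangle inequality for $m$, it is enough to show that $m(q(0),q(1))$ is at most the length of $q$ when $q:[0,1]\to\T(S)$ is a $C^1$ path with nowhere vanishing velocity.

Fix $\epsilon>0$, and put $f(t)=\int_0^t(\|q'(s)\|_e+2\epsilon)\,ds$. By Lemma \ref{lem:local}, for each $t$ and all small $h>0$ for which the parameters lie in $[0,1]$,
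\[
m(q(t-h),q(t))\le f(t)-f(t-h),
\qquad
m(q(t),q(t+h))\le f(t+h)-f(t).
\]
The set $\{t: m(q(0),q(t))\le f(t)\}$ contains $0$. By the first inequality it contains its supremum, and by the second this supremum is $1$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\end{document}
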